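\documentclass[reqno]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sh}{\mathsf t}

\begin{document}
\title[ZETA FUNCTIONS OF BASIC SETS]
{NECKLACE EXPONENTS AND THE ZETA FUNCTIONS OF HYPERBOLIC BASIC SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \baselineskip=12pt

\begin{abstract}
In this paper, we determine which power series are Artin--Mazur zeta
functions of Smale spaces and of hyperbolic basic sets. In the infinite
mixing case, they are exactly the rational series whose necklace
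exponents are nonnegative and which have a simple pole in $(0,1)$
smaller in modulus than every other zero or pole. This is a converse to
Manning's rationality theorem, and it extends the theorem of Kim, Ormes
and Roush (J. Amer. Math. Soc. 13 (2000), 773--806) from dimension zero
to arbitrary dimension. We also show that every such series is realized
in topological dimension at most one.
\end{abstract}

\section{Introduction}
\renewcommand{\thefootnote}{}
\footnotetext{MSC : 37C30, 37D20, 37B10, 13F35. \hfill\break
Keywords: Zeta function, Smale space, Basic set, Necklace ring}

Let $f$ be a homeomorphism of a compact metric space, and suppose that
each iterate $f^n$ has a finite number $p_n$ of fixed points. Artin and
Mazur (\cite{AM}) collected these numbers in the {\it zeta function}
\begin{equation}\label{zeta}
\zeta_f(t)=\exp\left(\sum_{n\ge1}\frac{p_n}{n}t^n\right)
=\prod_{n\ge1}(1-t^n)^{-o_n},
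\end{equation}
where $o_n$ is the number of orbits of length $n$. Smale (\cite{S})
asked whether this series is rational for hyperbolic systems. After
partial results by Bowen and Lanford, Williams, and Guckenheimer, this
was proved by Manning for every basic set (\cite{Ma}). The theorem
extends to {\it Smale spaces}, the topological models of basic sets
introduced by Ruelle (\cite{Ru,F2}). Later, Putnam explained it by a
Lefschetz formula in a homology theory for these spaces (\cite{P1}; see
also \cite{De}).

The inverse problem is to decide which rational functions arise. It has
been studied intensively for Smale spaces of dimension zero, that is,
for shifts of finite type. Their zeta functions have the form
$1/\det(1-tA)$ with $A$ a nonnegative integer matrix. Lind found the
possible spectral radii (\cite{Li}). Boyle and Handelman conjectured
that the evident necessary conditions characterize the nonzero spectra
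of primitive matrices (\cite{BH}), and Kim, Ormes and Roush proved this
for integer matrices (\cite{KOR}).

In positive dimension the zeta function may have zeros, and to our
knowledge no characterization was known. The closest earlier work is
Putnam's construction of {\it binary factors} (\cite{P2}). He takes two
embeddings of a graph $H$ in a graph $G$, which agree on vertices and
have disjoint sets of edges. Imitating the identity
$0.0111\ldots=0.1000\ldots$, he obtains a Smale space whose zeta
function is
\begin{equation}\label{quotient}
\frac{\det(1-tA_H)}{\det(1-tA_G)}.
\end{equation}
These hypotheses force the spectral radius of $A_G$ to be at least twice
that of $A_H$. So the zeros produced in this way have modulus at least
twice the radius of convergence.

In this paper, we solve the inverse problem in all dimensions. We prove
that a series $\zeta\in1+t\Z[[t]]$ is the zeta function of an infinite
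mixing Smale space, or of an infinite mixing basic set, if and only if

(1) $\zeta$ is rational,

(2) $\zeta$ has a simple pole at a point $1/\la\in(0,1)$, and no other
zero or pole in the disc $|t|\le1/\la$,

(3) the exponents $o_n$ in Eq. \eqref{zeta} are nonnegative.

\noindent The space can always be taken to have dimension at most one
(Theorem \ref{main}). The non-mixing case follows from the spectral
decomposition (Corollary \ref{general}). Here a basic set means a
compact, transitive, locally maximal hyperbolic set. We do not treat the
zeta function of a whole diffeomorphism of a closed manifold, which is
further restricted by the Lefschetz formula.

The principal step is to produce a Smale space with zeta function
\eqref{quotient} from {\it any} two disjoint copies of $H$ in a
primitive graph $G$. We keep Putnam's idea of carrying, but there is no
longer an obvious rule for the carry. We show that a rule always exists
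by solving an equation in Krieger's dimension group. The graphs are then
chosen by a computation with necklace exponents, together with the
theorem of \cite{KOR} and the embedding theorems of Krieger and Nasu.

The sections are arranged as follows. Section \ref{PRELIM} fixes the
notation and states the known results that we use. Section
\ref{FACTORS} contains the construction of Smale spaces (Theorem
\ref{factor}). In Section \ref{ZETA}, we choose the graphs, pass from
Smale spaces to diffeomorphisms, and prove the main theorem. Section
\ref{APPL} gives consequences for non-mixing systems, for the location
of zeros, and for some explicit sequences.

\section{PRELIMINARIES}\label{PRELIM}

\subsection{Necklace exponents}
Every $\zeta\in1+t\Z[[t]]$ can be written uniquely as in Eq.
\eqref{zeta}, with integers $o_n=o_n(\zeta)$ and $p_n=p_n(\zeta)$. We
call the $o_n$ the {\it necklace exponents} of $\zeta$. They are the
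coordinates of $\zeta$ in the necklace ring of Metropolis and Rota, and
the $p_n$ are its ghost components (\cite{MR,DS}). We have
\begin{equation}\label{mobius}
n\,o_n(\zeta)=\sum_{d|n}\mu(n/d)\,p_d(\zeta),\qquad
o_n(\zeta\zeta')=o_n(\zeta)+o_n(\zeta').
\end{equation}
The Verschiebung operator $(V_m\zeta)(t)=\zeta(t^m)$ satisfies
\begin{equation}\label{ver}
o_n(V_m\zeta)=\begin{cases}o_{n/m}(\zeta)&\text{if }m\,|\,n,\\
0&\text{otherwise.}\end{cases}
\end{equation}

If $\zeta$ is rational, then Fatou's lemma gives $\zeta=Q/P$ with
coprime $P,Q\in1+t\Z[t]$. Writing $P=\prod_i(1-\alpha_it)$ and
$Q=\prod_j(1-\beta_jt)$, we have
$$p_n(\zeta)=\sum_i\alpha_i^n-\sum_j\beta_j^n.$$

\begin{df}\label{admissible}
A series $\zeta\in1+t\Z[[t]]$ is called admissible if

{\rm (A1)} $\zeta$ is rational,

{\rm (A2)} after renumbering, $\la:=\alpha_1$ is real, $\la>1$,
$\la>|\alpha_i|$ for $i\ge2$, and $\la>|\beta_j|$ for all $j$,

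{\rm (A3)} $o_n(\zeta)\ge0$ for all $n\ge1$.
\end{df}

The poles of $\sum p_nt^n=t\zeta'/\zeta$ are the zeros and poles of
$\zeta$. Hence, for rational $\zeta$, condition (A2) holds if and only
if $p_n=\la^n+O(\nu^n)$ for some $1<\nu<\la$. In this case Eq.
\eqref{mobius} gives
\begin{equation}\label{asymp}
o_n(\zeta)\sim\la^n/n.
\end{equation}

\subsection{Edge shifts}
A {\it graph} is a nonempty finite directed graph, with loops and
multiple edges allowed. Let $A_G$ be the adjacency matrix of $G$, whose
$(a,b)$ entry counts the edges from $a$ to $b$. Let $\rho(G)$ be its
spectral radius. The graph is {\it essential} if each vertex has an
incoming and an outgoing edge, and {\it primitive} if some power of
$A_G$ is positive. The {\it edge shift} $X_G$ is the space of
bi-infinite paths $(x_k)_{k\in\Z}$, with the shift $\sigma$. Its entropy
is $\log\rho(G)$, and its zeta function is
$$\zeta_G=1/\det(1-tA_G).$$
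An essential graph is primitive if and only if its edge shift is
mixing. A proper subgraph of a primitive graph has strictly smaller
spectral radius. For these facts we refer to \cite{LM}.

\begin{thm}\label{KOR}{\rm (Kim, Ormes and Roush \cite{KOR})}
If $\zeta$ is admissible and $1/\zeta$ is a polynomial, then
$\zeta=\zeta_G$ for some primitive graph $G$.
\end{thm}

\begin{thm}\label{embed}
Let $K$ and $G_0$ be graphs.

{\rm (a) (Krieger \cite{K2})} Suppose that $G_0$ is primitive,
$\rho(K)<\rho(G_0)$, and $o_n(\zeta_K)\le o_n(\zeta_{G_0})$ for all $n$.
Then $X_K$ embeds in $X_{G_0}$.

{\rm (b) (Nasu's masking lemma \cite{N}, \cite[\S10.2]{LM})} If $X_K$
embeds in $X_{G_0}$, then there is a graph $G$ containing $K$ as a
subgraph such that $X_G$ is conjugate to $X_{G_0}$.
\end{thm}

\subsection{Smale spaces}
Let $f$ be a homeomorphism of a compact metric space $(Z,d)$. It is
{\it expansive} if there is a $c>0$ such that $d(f^nz,f^nz')\le c$ for
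all $n\in\Z$ implies $z=z'$. It has {\it canonical coordinates} if, for
every $\varepsilon>0$, there is a $\delta>0$ with the following
property: whenever $d(z,z')\le\delta$, some $z''$ satisfies
$$d(f^{-n}z'',f^{-n}z)\le\varepsilon,\qquad
d(f^nz'',f^nz')\le\varepsilon\qquad(n\ge0).$$

\begin{df}
The pair $(Z,f)$ is a Smale space if $f$ is expansive and has canonical
coordinates.
\end{df}

Up to a change of metric, this agrees with Ruelle's definition
(\cite{Re,F1}). A Smale space has the {\it shadowing property}: for
every $\varepsilon>0$ there is a $\delta>0$ such that every sequence
$(z_k)_{k\in\Z}$ with $d(fz_k,z_{k+1})\le\delta$ stays within
$\varepsilon$ of an orbit (\cite{O}). Every compact locally maximal
hyperbolic set of a diffeomorphism is a Smale space. The Smale spaces of
dimension zero are, up to conjugacy, the edge shifts (\cite{Ru,P1}).

The necessity of (A1)--(A3) is classical.

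\begin{prop}\label{necessary}{\rm (\cite{Ma}, \cite[Chapter 7]{Ru})}
The zeta function of an infinite mixing Smale space is admissible, and
$\log\la$ is its entropy.
\end{prop}

\noindent{\bf Proof.}
Condition (A1) is Manning's theorem, and (A3) is clear. We recall the
reason for (A2). A Markov partition gives a finite-to-one factor map
$X_G\to Z$ with $G$ primitive and $\la=\rho(G)>1$. A periodic point of
$Z$ has a single preimage unless its whole orbit lies in the boundary of
the partition. The points whose orbits lie in the boundary form a
proper closed invariant set. Its preimage is a proper subshift of $X_G$,
so both sets have entropy less than $\log\la$. By expansiveness, each of
them contains $O(\nu^n)$ points of period $n$, for some $\nu<\la$. Thus
$p_n=\operatorname{tr}A_G^n+O(\nu^n)$, and the Perron--Frobenius theorem
gives (A2).
\qed

\subsection{The dimension group}\label{dimension}
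We recall Krieger's dimension group (\cite{K1}) in the form that we
need. Let $G$ be primitive, with vertex set $\mathcal V$, and suppose
that $\la=\rho(G)>1$. Put $A=A_G$.

A {\it past} is a left-infinite path. Let $\cP(w)$ be the compact space
of pasts ending at the vertex $w$. If $U\subset\cP(w)$ is clopen and $L$
is large, then $U$ consists of the pasts whose last $L$ edges form a
path in a certain finite set $U_L$. Let $s(U,L)\in\Z^{\mathcal V}$ be
the column vector whose $a$-th entry counts the paths in $U_L$ starting
at $a$. Then $s(U,L+1)=A\,s(U,L)$.

Let $\cD$ be the direct limit of the groups $\Z^{\mathcal V}$ under $A$.
Its elements are pairs $(s,L)$, where $(s,L)$ is identified with
$(As,L+1)$. The class $[U]=(s(U,L),L)\in\cD$ is independent of $L$. Fix
a positive row vector $\ell$ with $\ell A=\la\ell$, and define
homomorphisms $\sh:\cD\to\cD$ and $\tau:\cD\to\R$ by
$$\sh(s,L)=(s,L+1),\qquad\tau(s,L)=\la^{-L}\ell s.$$
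If $e$ is an edge starting at $w$, we write $Ue$ for the set obtained by
appending $e$ to the pasts in $U$.

\begin{lem}\label{dimlemma}\hfill

{\rm (a)} The class $[U]$ is additive over disjoint unions,
$[Ue]=\sh[U]$, and $\tau\circ\sh=\la^{-1}\tau$. If $U\ne\emptyset$, then
$\tau[U]>0$.

{\rm (b)} If $g\in\cD$ and $0<\tau(g)<\tau[U]$, then there is a clopen
$U'\subset U$ with $[U']=g$. In particular, a nonempty $U$ has a
nonempty proper clopen subset.

{\rm (c)} If $[U]=[U']$, then for all large $L$ there is a bijection
$U_L\to U'_L$ which preserves initial vertices.
\end{lem}

\noindent{\bf Proof.}
Parts (a) and (c) follow from the definitions. If $\ell s>0$, then
$A^ks$ is positive for all large $k$, by the Perron--Frobenius theorem.
So in (b) we can write $g=(s,L)$, with $L$ large, in such a way that
$s$ and $s(U,L)-s$ are both positive. For each vertex $a$, select $s_a$
of the paths in $U_L$ starting at $a$. These paths define $U'$. For the
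last assertion take $g=\sh[U]$.
\qed

\section{TWO-TO-ONE FACTORS OF EDGE SHIFTS}\label{FACTORS}

Throughout this section $H$ is an essential graph, and $G$ is a
primitive graph containing two vertex-disjoint copies $H_1,H_2$ of $H$.
The copies of a vertex $v$ and of an edge $e$ of $H$ are denoted by
$v^i$ and $e^i$ $(i=1,2)$. Note that
$$1\le\rho(H)<\rho(G)=:\la.$$
Our aim is to identify the two copies of $X_H$ in $X_G$ while retaining
canonical coordinates. For this we must also identify the orbits that
end in $H_1$ with those that end in $H_2$.

\subsection{Collars}
Fix $i\in\{1,2\}$. We consider families $U=(U(v))_v$ of clopen sets
$U(v)\subset\cP(v^i)$, indexed by the vertices of $H$. Inclusions,
differences, classes and inequalities are understood componentwise. Put
$$(U\cdot H)(v)=\bigsqcup_{e:u\to v}U(u)e^i,$$
where $e$ runs over the edges of $H$ ending at $v$. Then
$[U\cdot H]=S[U]$, where $S$ acts on families of elements of $\cD$ by
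$$(Sg)(v)=\sum_{e:u\to v}\sh\,g(u).$$
The operator $S$ does not depend on $i$. We have
$\tau(Sg)=\bar S\,\tau(g)$, where $\bar S$ is the transpose of
$\la^{-1}A_H$. This nonnegative matrix has no zero row, and its spectral
radius is less than $1$. Hence $\bar S^j\to0$, and both $\bar S$ and
$(1-\bar S)^{-1}=\sum_{j\ge0}\bar S^j$ send positive vectors to positive
vectors.

\begin{df}
A family $N$ is a collar of $H_i$ if

{\rm (i)} $N\cdot H\subset N$,

{\rm (ii)} for some $m$, each $N(v)$ contains every past in $\cP(v^i)$
whose last $m$ edges lie in $H_i$.

\noindent The rim of $N$ is $E_N=N\setminus(N\cdot H)$. Its class is
$[E_N]=(1-S)[N]$.
\end{df}

\begin{lem}\label{move}
Let $N$ be a collar, and let $U\subset E_N$ be a family of clopen sets.
Then $N'=N\setminus U$ is a collar, and
$$E_{N'}=(E_N\setminus U)\sqcup(U\cdot H).$$
\end{lem}

\noindent{\bf Proof.}
We have $N'\cdot H\subset N\cdot H\subset N'$. This gives (i), and it
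gives (ii) with $m+1$ in place of $m$. The formula follows from
$N'\cdot H=(N\cdot H)\setminus(U\cdot H)$.
\qed

\begin{lem}\label{nonempty}
There is a collar $N$ of $H_i$ with $E_N(v)\ne\emptyset$ for every $v$.
\end{lem}

\noindent{\bf Proof.}
Begin with $N(v)=\cP(v^i)$. Its rim consists of the pasts whose last
edge is not in $H_i$. Given $v$, choose a path in $G$ from the other
copy of $H$ to $v^i$, and consider its last edge outside $H_i$. This
shows that $v$ can be reached in $H$ from a vertex where the rim is
nonempty.

Now remove from each nonempty $E_N(u)$ a nonempty proper clopen subset.
By Lemma \ref{move}, the new rim is nonempty at $u$ and at every
successor of $u$ in $H$. Finitely many repetitions give the assertion.
\qed

The next proposition supplies the rule for carrying.

\begin{prop}\label{balance}
There are collars of $H_1$ and of $H_2$ whose rims have the same class.
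\end{prop}

\noindent{\bf Proof.}
Take collars $N^1,N^2$ as in Lemma \ref{nonempty}, and any family $a$ of
elements of $\cD$ with $\tau(a)>0$. Choose $J$ so large that
$\tau(a-S^Ja)>0$, and put
$$g=\sh^k(1+S+\cdots+S^{J-1})a,\qquad b=(1-S)g=\sh^k(a-S^Ja).$$
For $k$ large we have
$$0<\tau(b)<\tau[E_{N^i}]\qquad(i=1,2).$$
We will shrink each $N^i$ to a collar of class $g$. Both rims then have
class $b$.

Fix $i$, and let $\delta=[N^i]-g$. The vector
$\tau((1-S)\delta)=\tau([E_{N^i}]-b)$ is positive, and hence so is
$\tau(\delta)$. We claim that for each $j\ge0$ there is a collar $N_j$
with
$$[N_j]=g+S^j\delta.$$
Take $N_0=N^i$. If $N_j$ is given, then
$$[E_{N_j}]=b+S^j(1-S)\delta,$$
and $\tau$ is positive on both summands. By Lemma \ref{dimlemma} (b),
the rim contains a clopen family of class $S^j(1-S)\delta$. Removing it
gives $N_{j+1}$, which proves the claim.

Since $\bar S^j\to0$, for large $j$ we have
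$$0<\tau(S^j\delta)<\tau(b)<\tau[E_{N_j}].$$
So the rim of $N_j$ contains a clopen family of class $S^j\delta$.
Removing it leaves a collar of class $g$.
\qed

\subsection{The carry relation}
Fix collars $N^1,N^2$ as in Proposition \ref{balance}, with rims
$E^1,E^2$. By Lemma \ref{dimlemma} (c), there is an $L\ge1$ such that
every $E^i(v)$ is determined by the last $L$ edges, and there are
bijections
$$\phi_v:E^1(v)_L\longrightarrow E^2(v)_L$$
which preserve initial vertices.

Let $W_i$ be the set of $x\in X_G$ such that $x_k$ lies in $H_i$ for all
large $k$. Let $Y_i\subset W_i$ be the set of paths lying entirely in
$H_i$. The sets $W_1$ and $W_2$ are disjoint. We say that $j\in\Z$ is an
{\it entry time} of $x\in W_i$ if $x_k$ lies in $H_i$ for all $k>j$ and
$x_{(-\infty,j]}\in E^i(v)$. Here $v^i$ is the terminal vertex of $x_j$.
This condition involves only the coordinates $x_k$ with $k>j-L$.

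\begin{lem}
A point of $W_i\setminus Y_i$ has exactly one entry time, and a point of
$Y_i$ has none.
\end{lem}

\noindent{\bf Proof.}
Let $I$ be the set of $j$ such that $x_k$ lies in $H_i$ for all $k>j$
and $x_{(-\infty,j]}$ belongs to $N^i$. By (ii), $I$ contains all large
integers. By (i), $j\in I$ implies $j+1\in I$. For $j\in I$, the past
$x_{(-\infty,j]}$ belongs to $N^i\cdot H$ if and only if $j-1\in I$.
Thus an entry time is the same as a least element of $I$. Finally,
$I=\Z$ if and only if $x\in Y_i$.
\qed

We assign the entry time $-\infty$ to the points of $Y_i$. For
$x\in W_1$ with entry time $j$, define $\bar x\in W_2$ by the following
rule:

(a) keep $x_k$ for $k\le j-L$,

(b) replace the block $x_{(j-L,j]}$ by its image under $\phi_v$,

(c) replace each edge $x_k=e^1$ with $k>j$ by $e^2$.

\noindent If $j=-\infty$, only (c) applies. The result is a path, since
$\phi_v$ preserves initial vertices and its values end at $v^2$. It has
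the same entry time as $x$. Using the maps $\phi_v^{-1}$, we define
$\bar x$ for $x\in W_2$ in the same way. Then $x\mapsto\bar x$ is an
involution of $W_1\cup W_2$ which exchanges $W_1$ and $W_2$ and commutes
with $\sigma$. Hence
$$\cR=\{(x,x):x\in X_G\}\cup\{(x,\bar x):x\in W_1\cup W_2\}$$
is an invariant equivalence relation whose classes have at most two
elements.

We call a pair $(x,x')$ {\it parallel at $k$} if
$\{x_k,x'_k\}=\{e^1,e^2\}$ for some edge $e$ of $H$. This implies
$x_k\ne x'_k$. If the pair is parallel on an interval, then $x$ stays in
one copy of $H$ on that interval, because the copies are
vertex-disjoint. For $x$ with entry time $j$,
\begin{equation}\label{shape}
x_k=\bar x_k\ \text{ for }k\le j-L,\qquad
(x,\bar x)\text{ is parallel at }k\ \text{ for }k>j.
\end{equation}

\begin{lem}\label{local}
If $x,y\in W_i$ agree on $[a,\infty)$, then $\bar x$ and $\bar y$ agree
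on $[a+L,\infty)$.
\end{lem}

\noindent{\bf Proof.}
If one of the two points has an entry time $j\ge a+L-1$, then $j$ is
also the entry time of the other. In this case $\bar x$ and $\bar y$
agree on $[a,\infty)$. Otherwise, both are given by rule (c) on
$[a+L,\infty)$.
\qed

For $M\ge0$, let $\cR_M$ be the set of pairs in $X_G\times X_G$ which
agree on $[-M,M]$ with some pair in $\cR$. This is a clopen set
containing $\cR$.

\begin{lem}\label{finite type}
If $(\sigma^nx,\sigma^nx')\in\cR_{2L}$ for all $n\in\Z$, then
$(x,x')\in\cR$. In particular, $\cR$ is closed.
\end{lem}

\noindent{\bf Proof.}
We may assume $x\ne x'$. Suppose that $x_k\ne x'_k$. On
$[k-2L,k+2L]$ the pair $(x,x')$ agrees with a pair $(y,\bar y)$. By Eq.
\eqref{shape}, the entry time $j$ of $y$ satisfies $j<k+L$. Hence
$(x,x')$ is parallel on $[k+L,k+2L]$. The points $x$ and $x'$ differ at
each of these positions, so the argument can be repeated. It follows
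that $(x,x')$ is parallel on $[k+L,\infty)$.

If $x$ and $x'$ differ at arbitrarily negative positions, then the pair
is parallel everywhere. So $x\in Y_1\cup Y_2$ and $x'=\bar x$.

Otherwise, let $k$ be the first position where they differ, and take $y$
and $j$ as above. Since $y_{k-1}=\bar y_{k-1}$, we have
$k-1\le j<k+L$. Therefore $(j-L,j+1]$ lies in $[k-2L,k+2L]$. The pair
$(x,x')$ is parallel on $(j,k+2L]$, and hence on $(j,\infty)$. Moreover,
it agrees with $(y,\bar y)$ on $(j-L,j+1]$. Thus $j$ is the entry time
of $x$, and $x'$ agrees with $\bar x$ on $(j-L,\infty)$. On
$(-\infty,j-L]$ both $x'$ and $\bar x$ agree with $x$, because $j-L<k$.
So $x'=\bar x$.
\qed

\subsection{The quotient space}
Since $\cR$ is closed, $Z=X_G/\cR$ is compact and metrizable. Let
$\pi:X_G\to Z$ be the quotient map, and let $f$ be the homeomorphism
induced by $\sigma$. The deduction of expansiveness from Lemma
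\ref{finite type} in the next proof follows Fried (\cite{F2}).

\begin{thm}\label{factor}
The pair $(Z,f)$ is an infinite mixing Smale space of topological
dimension at most one, and
$$\zeta_f=\frac{\zeta_G}{\zeta_H}=\frac{\det(1-tA_H)}{\det(1-tA_G)}.$$
\end{thm}

\noindent{\bf Proof.}
Fix a compatible metric $d$ on $Z$. The continuous function
$d(\pi x,\pi x')$ is positive on the compact complement of $\cR_M$, and
$\pi$ is uniformly continuous. Hence:

(C1) for every $M$ there is a $\delta>0$ such that
$d(\pi x,\pi x')\le\delta$ implies $(x,x')\in\cR_M$,

(C2) for every $\varepsilon>0$ there is an $M$ such that
$(x,x')\in\cR_M$ implies $d(\pi x,\pi x')\le\varepsilon$.

\noindent By (C1) with $M=2L$ and Lemma \ref{finite type}, $f$ is
expansive.

Next we verify that $f$ has canonical coordinates. Given $\varepsilon$,
choose $M$ by (C2), and then choose $\delta$ by (C1) for $M+L$. Suppose
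that $d(\pi x,\pi x')\le\delta$. Then $(x,x')$ agrees on $[-M-L,M+L]$
with some $(y,y')\in\cR$. Let $u$ be the path which agrees with $x$ on
$(-\infty,M+L]$ and with $y$ on $[-M-L,\infty)$. Put $u'=u$ if $y'=y$,
and $u'=\bar u$ otherwise. Then $(u,u')\in\cR$. By Lemma \ref{local},
$u'$ agrees with $y'$ on $[-M,\infty)$, and hence with $x'$ on $[-M,M]$.

Let $x''$ be the path which agrees with $u'$ on $(-\infty,M]$ and with
$x'$ on $[-M,\infty)$. The pair $(x,x'')$ agrees with $(u,u')$ on
$(-\infty,M]$. Thus, for all $n\ge0$,
$$(\sigma^{-n}x,\sigma^{-n}x'')\in\cR_M,\qquad
(\sigma^nx',\sigma^nx'')\in\cR_M.$$
By (C2), the point $\pi x''$ has the required property. So $(Z,f)$ is a
Smale space.

It is mixing and infinite, being an at most two-to-one factor of $X_G$.
A closed surjection of separable metric spaces whose fibres have at most
two points raises dimension by at most one, by Hurewicz's theorem
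(\cite[\S1.12]{E}). Hence $\dim Z\le1$.

Finally, suppose that $f^n\pi x=\pi x$. The shift preserves each $W_i$,
so $\sigma^nx$ cannot be $\bar x$. Therefore $\sigma^nx=x$. The periodic
points in $W_i$ are those in $Y_i$. So the only identifications among
periodic points are those between $Y_1$ and $Y_2$, and $f^n$ has
$\operatorname{tr}A_G^n-\operatorname{tr}A_H^n$ fixed points.
\qed

\section{ZETA FUNCTIONS OF SMALE SPACES AND BASIC SETS}\label{ZETA}

\subsection{The choice of the graphs}
We need a graph $H$ for which $\det(1-tA_H)$ contains the numerator of
the given series, while $X_H$ has few periodic orbits. The Frobenius
operator of the necklace ring, which replaces a matrix $B$ by $B^m$,
allows us to remove negative entries at little cost in spectral radius.
The Verschiebung operator then restores the original eigenvalues and
creates no orbit of length less than $m$.

\begin{lem}\label{numerator}
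Let $\zeta=Q/P$ be admissible, with $r=\deg Q\ge1$. Then there is an
essential graph $H$ such that

{\rm (a)} $Q$ divides $\det(1-tA_H)$ in $\Z[t]$,

{\rm (b)} $\rho(H)<\la$,

{\rm (c)} $o_n(\zeta_H)\le o_n(\zeta)$ for all $n\ge1$.
\end{lem}

\noindent{\bf Proof.}
Write $Q=\det(1-tB)$, where $B$ is a nonsingular $r\times r$ integer
companion matrix. By (A2), we can choose $\nu$ with $1<\nu<\la$ which
exceeds the spectral radius of $B$. By the spectral radius formula and
Eq. \eqref{asymp}, there is an $m$ such that the absolute values of the
entries in each row of $B^m$ have sum at most $\nu^m$, and
\begin{equation}\label{large}
o_n(\zeta)\ge2r\nu^n\qquad(n\ge m).
\end{equation}
Split $B^m=B_+-B_-$ entrywise into its positive and negative parts, and
form the usual doubled matrix
$$C=\begin{pmatrix}B_+&B_-\\B_-&B_+\end{pmatrix}.$$
It is nonnegative, its row sums are at most $\nu^m$, and it has no zero
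row or column. Restricting to the vectors $(v,-v)$ and $(v,v)$, we find
$$\det(1-tC)=\det(1-tB^m)\det(1-t(B_++B_-)).$$

Let $H$ be obtained from the graph of $C$ by replacing each edge with a
path of length $m$. Then $H$ is essential, and
$\det(1-tA_H)=\det(1-t^mC)$. Since
$$1-t^mB^m=(1-tB)(1+tB+\cdots+t^{m-1}B^{m-1}),$$
we obtain (a). We have $\rho(H)\le\nu$, which gives (b). By Eq.
\eqref{ver}, $o_n(\zeta_H)=0$ unless $m\,|\,n$, and in that case
$$o_n(\zeta_H)\le\operatorname{tr}C^{n/m}\le2r\nu^n.$$
Now (c) follows from (A3) and Eq. \eqref{large}.
\qed

\begin{prop}\label{graphs}
Let $\zeta$ be admissible, and suppose that $1/\zeta$ is not a
polynomial. Then there are an essential graph $H$ and a primitive graph
$G$, containing two vertex-disjoint copies of $H$, such that
$\zeta=\zeta_G/\zeta_H$.
\end{prop}

\noindent{\bf Proof.}
Take $H$ from Lemma \ref{numerator}. By (a), the reciprocal of
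$\zeta\zeta_H$ is the polynomial $P\cdot\det(1-tA_H)/Q$. By (b), the
series $\zeta\zeta_H$ satisfies (A2) with the same $\la$. By (c),
\begin{equation}\label{room}
o_n(\zeta\zeta_H)=o_n(\zeta)+o_n(\zeta_H)\ge2\,o_n(\zeta_H)\ge0.
\end{equation}
Theorem \ref{KOR} gives a primitive graph $G_0$ with
$\zeta_{G_0}=\zeta\zeta_H$ and $\rho(G_0)=\la$.

Let $K$ be the disjoint union of two copies of $H$. By Eq. \eqref{room}
and Theorem \ref{embed}, there is a graph $G\supset K$ whose edge shift
is conjugate to $X_{G_0}$. Delete from $G$ the vertices and edges which
lie on no bi-infinite path. This changes neither $X_G$ nor the essential
subgraph $K$. The remaining graph is essential and has a mixing edge
shift, so it is primitive.
\qed

\subsection{Smooth realization}
To pass from a Smale space to a diffeomorphism, we describe its orbits
as the solutions of a contracting difference equation. This is the
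method of the anti-integrable limit of Aubry and Abramovici (\cite{AA}).
The equation is built from the Kuratowski embedding, the McShane
extension formula, and the following metric.

\begin{lem}\label{fathi}{\rm (Fathi \cite[Theorem 5.1]{Fa})}
Let $f$ be an expansive homeomorphism of a compact metrizable space.
There are a compatible metric $d$ and constants $c>0$, $0<\theta<1$ such
that, for all $z,z'$,
$$\max\{d(fz,fz'),\,d(f^{-1}z,f^{-1}z')\}\ge
\min\{\theta^{-1}d(z,z'),\,c\}.$$
\end{lem}

\begin{prop}\label{smooth}
A Smale space $(Z,f)$ is conjugate to a compact locally maximal
hyperbolic set of a $C^\infty$ diffeomorphism of a Euclidean space.
\end{prop}

\noindent{\bf Proof.}
We use the metric of Lemma \ref{fathi}. All norms below are supremum
norms. Choose $\theta<\theta'<\vartheta<1$, put $r=c/2$, and choose
$s>0$ with $8s<(\theta'-\theta)r$. Next choose $\eta>0$, and set
$\beta=4\eta/(1-\vartheta)$. We take $\eta$ so small that
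$\beta+\eta\le s/4$, and that every sequence with
$d(fz_k,z_{k+1})\le2\beta+4\eta$ stays within $s/4$ of an orbit.

{\it Step 1. A local contraction.}
Let $\{a_1,\dots,a_q\}$ be $\eta$-dense in $Z$, and put
$$\psi(z)=(d(z,a_i))_i\in\R^q,\qquad
\chi(z)=(\psi(f^{-1}z),\psi(fz))\in\R^{2q}.$$
Then
\begin{equation}\label{kur}
d(z,z')-2\eta\le|\psi(z)-\psi(z')|\le d(z,z').
\end{equation}
If $|\chi(z)-\chi(z')|<c-2\eta$, then Lemma \ref{fathi} gives
\begin{equation}\label{almost}
|\psi(z)-\psi(z')|\le\theta\,(|\chi(z)-\chi(z')|+2\eta).
\end{equation}
For $u$ in the open $s$-neighbourhood $O$ of $\chi(Z)$, define
$$\Psi^0_i(u)=\min\{\psi_i(z)+\theta'|u-\chi(z)|\;:\;
z\in Z,\ |u-\chi(z)|\le r\}.$$
Suppose that $|u-\chi(z_0)|=s_0<s$. Since $r+s<c-2\eta$, Eq.
\eqref{almost} shows that the term indexed by $z$ is at least
\begin{equation}\label{term}
\psi_i(z_0)+(\theta'-\theta)|u-\chi(z)|-\theta(s_0+2\eta).
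\end{equation}
The term indexed by $z_0$ equals $\psi_i(z_0)+\theta's_0$. Hence a
minimizer $z$ satisfies $(\theta'-\theta)|u-\chi(z)|<4s$, and so
$|u-\chi(z)|<r/2$. It is therefore allowed in the minimum at every
$u'\in O$ with $|u-u'|\le r/2$. This proves that $\Psi^0$ is locally
$\theta'$-Lipschitz on $O$. Taking $s_0=0$ in \eqref{term}, we also get
$|\Psi^0(\chi(z_0))-\psi(z_0)|\le2\eta$.

Convolve $\Psi^0$ with a smooth probability density supported in the
ball of radius $\eta$, and multiply by a cutoff function. This gives a
$C^\infty$ map $\Psi:\R^{2q}\to\R^q$ such that $\|D\Psi\|\le\theta'$ on
the closed $s/2$-neighbourhood of $\chi(Z)$, and
$$|\Psi(\chi(z))-\psi(z)|\le3\eta\qquad(z\in Z).$$

{\it Step 2. The diffeomorphism.}
Choose $\epsilon>0$ with $\theta'+2\epsilon\le\vartheta$ and
$2\epsilon\operatorname{diam}Z\le\eta$. Consider the equation
\begin{equation}\label{difference}
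x_k=\Psi(x_{k-1},x_{k+1})+\epsilon(x_{k-2}+x_{k+2}),\qquad x_k\in\R^q.
\end{equation}
It can be solved smoothly for $x_{k+2}$, and also for $x_{k-2}$. So its
solutions are the orbits of a $C^\infty$ diffeomorphism
$$F:\R^{4q}\to\R^{4q},\qquad
(x_{-2},x_{-1},x_0,x_1)\mapsto(x_{-1},x_0,x_1,x_2).$$

Let $T$ be the operator on $\ell^\infty(\Z,\R^q)$ defined by the right
side of Eq. \eqref{difference}. For $z\in Z$, let $B_z$ be the closed
ball of radius $s/2$ about $\iota(z)=(\psi(f^kz))_k$. The operator $T$
is $\vartheta$-Lipschitz on $B_z$, and it moves the centre by at most
$4\eta$. As $\beta\le s/2$, it maps $B_z$ into itself. Thus it has a
unique fixed point $h(z)\in B_z$, and $|h(z)-\iota(z)|\le\beta$.

By uniqueness, $h(fz)_k=h(z)_{k+1}$. If $z_n\to z$, then every
coordinatewise limit point of $h(z_n)$ is a fixed point of $T$ in $B_z$.
So each coordinate of $h$ is continuous. If $h(z)=h(z')$, then Eq.
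\eqref{kur} gives $d(f^kz,f^kz')\le2\beta+2\eta<c$ for all $k$, and
Lemma \ref{fathi} forces $z=z'$. Consequently
$$z\mapsto(h(z)_{-2},h(z)_{-1},h(z)_0,h(z)_1)$$
is a conjugacy from $Z$ onto a compact $F$-invariant set $\Lambda$.

{\it Step 3. Local maximality.}
Suppose that the orbit given by a solution $(x_k)$ stays within $\eta$
of $\Lambda$. For each $k$ there is a $z_k\in Z$ with
$$|x_k-\psi(z_k)|\le\beta+\eta,\qquad
|x_{k+1}-\psi(fz_k)|\le\beta+\eta.$$
By Eq. \eqref{kur}, $d(fz_k,z_{k+1})\le2\beta+4\eta$. Hence some $z$
satisfies $d(f^kz,z_k)\le s/4$ for all $k$. Then $(x_k)\in B_z$, so
$(x_k)=h(z)$, and the orbit lies in $\Lambda$.

{\it Step 4. Hyperbolicity.}
Along an orbit in $\Lambda$, the linearization of Eq.
\eqref{difference} has the form
$$v_k=\mathcal L_k(v_{k-2},v_{k-1},v_{k+1},v_{k+2}),\qquad
\|\mathcal L_k\|\le\vartheta.$$
Given $(v_{-2},v_{-1})$, the contraction principle gives a unique
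bounded sequence $(v_k)_{k\ge0}$ satisfying these equations for $k\ge0$.
Put $m_k=\sup_{i\ge k}|v_i|$. Then $m_k\le\vartheta m_{k-2}$ for
$k\ge0$, and hence $m_{-2}=\max\{|v_{-2}|,|v_{-1}|\}$. So the tangent
vectors with bounded forward orbit form a subspace $E^s$ of dimension
$2q$, and
$$|DF^nv|\le\vartheta^{\lfloor n/2\rfloor}|v|\qquad(v\in E^s,\ n\ge0).$$
In the same way, prescribing $(v_0,v_1)$ shows that the vectors with
bounded backward orbit form a subspace $E^u$ of dimension $2q$, with the
same estimate for $DF^{-n}$. Both families of subspaces are invariant. A
solution bounded on all of $\Z$ vanishes, because $\vartheta<1$. Thus
$\R^{4q}=E^s\oplus E^u$, and $\Lambda$ is hyperbolic.
\qed

\subsection{Main result on zeta functions}

\begin{thm}\label{main}
For $\zeta\in1+t\Z[[t]]$, the following are equivalent.

{\rm (a)} $\zeta$ is admissible.

{\rm (b)} $\zeta$ is the zeta function of an infinite mixing Smale
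space.

{\rm (c)} $\zeta$ is the zeta function of an infinite mixing basic set
of a $C^\infty$ diffeomorphism of a Euclidean space.

\noindent When these hold, the least topological dimension of a space as
in {\rm (b)} or {\rm (c)} is $0$ if $1/\zeta$ is a polynomial, and is
$1$ otherwise.
\end{thm}

\noindent{\bf Proof.}
A basic set is a Smale space, so (c) implies (b). Proposition
\ref{smooth} gives the converse, with the same topological space.
Proposition \ref{necessary} shows that (b) implies (a).

Assume (a). If $1/\zeta$ is a polynomial, then Theorem \ref{KOR} gives
an infinite mixing edge shift with zeta function $\zeta$. Otherwise,
take $G$ and $H$ from Proposition \ref{graphs}. Theorem \ref{factor}
gives an infinite mixing Smale space of dimension at most one, with zeta
function $\zeta_G/\zeta_H=\zeta$. In this second case no Smale space of
dimension zero can have zeta function $\zeta$, since it would be
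conjugate to an edge shift.
\qed

\section{APPLICATIONS}\label{APPL}

\subsection{Systems which are not mixing}
By the spectral decomposition theorem (\cite[Chapter 7]{Ru}), the
non-wandering set of a Smale space is a finite disjoint union of
transitive Smale spaces. Each of these consists of $m$ cyclically
permuted clopen pieces, for some $m$, and $f^m$ is mixing on each piece.

\begin{cor}\label{general}
Let $\mathcal A$ consist of the admissible series together with
$1/(1-t)$.

{\rm (a)} The zeta functions of transitive Smale spaces, and those of
basic sets, are exactly the series $\xi(t^m)$ with $\xi\in\mathcal A$
and $m\ge1$.

{\rm (b)} The zeta functions of nonempty Smale spaces, and those of
nonempty compact locally maximal hyperbolic sets, are exactly the
nonempty finite products of the series in {\rm (a)}.

\noindent All of them are realized in topological dimension at most one.
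\end{cor}

\noindent{\bf Proof.}
A finite mixing system is a single point. So Theorem \ref{main} shows
that $\mathcal A$ is the set of zeta functions of mixing Smale spaces.
All periodic points are non-wandering, and the spectral decomposition
gives the stated forms. Conversely, cyclic towers of constant height and
finite disjoint unions of Smale spaces are again Smale spaces, and these
operations do not raise the dimension. It remains to apply Proposition
\ref{smooth}.
\qed

In particular, the periodic orbit counts of any transitive Anosov
diffeomorphism are also those of a basic set of dimension at most one.

\subsection{The location of zeros and poles}
Condition (A3) places no restriction on the zeros and poles other than
roots of unity.

\begin{cor}\label{divisor}
Suppose that $\zeta_0\in1+t\Z[[t]]$ satisfies {\rm (A1)} and {\rm (A2)}.
Then there is a mixing basic set of entropy $\log\la$ whose zeta
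function has the same zeros and poles as $\zeta_0$, with the same
multiplicities, except possibly at roots of unity.
\end{cor}

\noindent{\bf Proof.}
By Eq. \eqref{asymp}, only finitely many $o_n(\zeta_0)$ are negative.
Put
$$\zeta=\zeta_0\prod_{n:\,o_n(\zeta_0)<0}(1-t^n)^{o_n(\zeta_0)}.$$
Then $o_n(\zeta)=\max\{o_n(\zeta_0),0\}$. Condition (A2) is preserved
because $\la>1$. So Theorem \ref{main} applies.
\qed

Recall that a {\it Perron number} is a real algebraic integer which
exceeds the moduli of its other conjugates.

\begin{cor}
Let $\la>1$ be a Perron number, and let $\beta$ be a nonzero complex
number which is not a root of unity. Then $1/\beta$ is a zero of the
zeta function of some mixing basic set of entropy $\log\la$ if and only
if $\beta$ is an algebraic integer all of whose conjugates have modulus
less than $\la$.
\end{cor}

\noindent{\bf Proof.}
Necessity follows from (A1) and (A2). For sufficiency, apply Corollary
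\ref{divisor} to $\prod(1-\beta't)/\prod(1-\la't)$, where $\beta'$ and
$\la'$ run over the conjugates of $\beta$ and $\la$. No factor cancels,
because $\beta$ is not conjugate to $\la$.
\qed

\subsection{Sequences given by necklace polynomials}
Let
$$M(a,n)=\frac1n\sum_{d|n}\mu(d)\,a^{n/d}$$
be the number of primitive necklaces of length $n$ on $a$ letters.

\begin{cor}
Let $a,b_1,\dots,b_k$ be positive integers with $k\ge1$ and $b_i<a$ for
all $i$. There is a mixing basic set whose $n$-th iterate has exactly
$$a^n-b_1^n-\cdots-b_k^n$$
fixed points for every $n\ge1$ if and only if $b_1+\cdots+b_k\le a$.
\end{cor}

\noindent{\bf Proof.}
Necessity is the case $n=1$. The series
$\zeta=\prod_i(1-b_it)/(1-at)$ satisfies (A1) and (A2), and
$$o_n(\zeta)=M(a,n)-\sum_iM(b_i,n).$$
If $\sum b_i\le a$, choose disjoint subalphabets of sizes $b_i$ in an
alphabet of size $a$. Then $o_n(\zeta)$ counts the primitive necklaces
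of length $n$ which are not written in any one subalphabet. So (A3)
holds, and Theorem \ref{main} applies.
\qed

\begin{exm}
There is a one-dimensional mixing basic set with $p_n=5^n-3^n-2^n$. It
has no fixed point. Its zeta function has the zero $1/3$, which is less
than twice the radius of convergence $1/5$. Hence this series is not the
zeta function of a binary factor in the sense of {\rm \cite{P2}}.
\end{exm}

\end{document}
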